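# Differentiable Surjections between Nonseparable Banach Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Banach space $Y$ is a *smooth image* of $X$ if some $C^1$ map takes $X$ onto $Y$. Bates proved that every separable Banach space is a smooth image of every infinite-dimensional one. Guirao, Hájek and Montesinos obtained the corresponding theorem for density $\aleph_1$ from Martin's Maximum. We show in ZFC that the corresponding statement for arbitrary densities is false. There is a Banach space which cannot be mapped onto the Hilbert space of the same density by any continuous Gâteaux differentiable map. In fact, there are spaces of arbitrarily large density whose smooth images, among the spaces not containing $\ell_\infty(\omega_2)$, are exactly those of density at most $2^{\aleph_2}$.

## 1. Introduction

Smooth surjections between Banach spaces are far more plentiful than linear ones, and their existence has been studied by a number of authors (see, for example, [AJL], [AJR], [B], [BL], [GHM], [H], [HJ]). An obvious necessary condition for a continuous map to take $X$ onto $Y$ is that $\operatorname{dens}Y\le\operatorname{dens}X$, where dens denotes the density character. The problem we consider is whether, for infinite-dimensional $X$, this condition is also sufficient for the existence of a $C^1$ surjection.

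Bates [B] proved that it is sufficient when $Y$ is separable. He also proved this for all $Y$ when $X$ is superreflexive, in which case the map can be taken $C^\infty$. Guirao, Hájek and Montesinos [GHM] showed that under Martin's Maximum it is sufficient for every $X$ of density $\aleph_1$. For higher smoothness there are obstructions: Hájek [H] proved that no $C^2$ map takes $c_0$ onto $\ell_2$. That argument needs local uniform continuity of the derivative and gives nothing for $C^1$ maps.

We answer the problem in the negative, with no additional axioms. Our obstruction requires no continuity of the derivative. The counterexample has density $(2^{\aleph_2})^+$, and we do not decide the problem for smaller densities.

All spaces are real. A map between Banach spaces will be called *G-smooth* if it is continuous and has at each point $x$ a bounded linear Gâteaux derivative $f'(x)$. Every everywhere Fréchet differentiable map, and so every $C^1$ map, is G-smooth. We write $1_A$ for the indicator function of a set $A$, and $e_\gamma=1_{\{\gamma\}}$. Our examples are the spaces
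$$X_\Gamma=\{x\in\ell_\infty(\Gamma):\ |\operatorname{supp}x|\le\aleph_2\},\qquad |\Gamma|\ge\aleph_2,$$
with the supremum norm. Throughout, $\lambda=2^{\aleph_2}$. Note that $\lambda^{\aleph_2}=\lambda$.

We need some standard facts about $\omega_2$, which can be found in [K]. An ordinal is identified with the set of its predecessors. A *club* is a closed unbounded subset of $\omega_2$, and a set is *stationary* if it meets every club. The *diagonal union* of sets $B_\xi\subset\omega_2$ $(\xi<\omega_2)$ is
$$\nabla_\xi B_\xi=\{\alpha:\ \alpha\in B_\xi\text{ for some }\xi<\alpha\}.$$
A *normal ideal* is a family of subsets of $\omega_2$ which contains the nonstationary sets and is closed under subsets, finite unions and diagonal unions. It is *proper* if $\omega_2$ is not a member. A normal ideal is closed under unions of $\aleph_1$ sets, since such a union differs from a diagonal union by a bounded set.

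The nonstationary sets form a normal ideal. In particular an intersection of $\aleph_1$ clubs is a club, and we have Fodor's lemma: a function $g$ satisfying $g(\alpha)<\alpha$ on a stationary set is constant on a stationary subset. We reserve the letter $S$ for the stationary set
$$S=\{\alpha<\omega_2:\ \operatorname{cf}\alpha=\omega\}.$$

Fodor's lemma will be used in the following form.

**Lemma 1.1.** *Let $v(i,\xi)$ $(i<\omega_1,\ \xi<\omega_2)$ be vectors and let $T\subset\omega_2$ be stationary. Suppose that for each $\alpha\in T$ the vector $w_\alpha$ is a finite rational combination of vectors $v(i,\xi)$ with $\xi<\alpha$. Then $w_\alpha$ is constant on a stationary subset of $T$.*

*Proof.* Write $w_\alpha=\sum_{k=1}^m q_kv(i_k,\xi_k)$. The data $(m,q_1,\dots,q_m,i_1,\dots,i_m)$ take at most $\aleph_1$ values, so they are constant on a stationary set. Now apply Fodor's lemma to $\xi_1,\dots,\xi_m$ in turn. ∎

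## 2. Differentiable Functions on $\ell_\infty(\omega_2)$

Rosenthal [R 2] proved the following theorem. If $A$ is infinite and $T:\ell_\infty(A)\to Y$ is a bounded operator with $\inf_{\alpha\in A}\|Te_\alpha\|>0$, then $T$ is an isomorphism on $\ell_\infty(A')$ for some $A'\subset A$ with $|A'|=|A|$. Hájek and Pernecká [HP] gave a version for uniformly differentiable maps.

Behind Rosenthal's theorem is a lemma which produces one large set of indices on which a family of measures is almost diagonal. We have to use such a lemma transfinitely many times, and a decreasing sequence of large sets may have empty intersection. So we first show that almost all indices can be treated at once.

**Proposition 2.1.** *Let $\varphi_\alpha\in\ell_\infty(\omega_2)^*$ for $\alpha\in S$, and let $\varepsilon>0$. There are sets $A_\xi\subset\omega_2$ $(\xi<\omega_2)$ and a club $C$ such that for every $\alpha\in S\cap C$ there is $\xi<\alpha$ with*
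$$|\varphi_\alpha(1_{A_\xi}-e_\alpha)|<\varepsilon .$$

*Proof.* Regard $\varphi_\alpha$ as a finitely additive measure on $\omega_2$, with variation $|\varphi_\alpha|$, and put
$$\mu_\alpha(A)=|\varphi_\alpha|(A\setminus\{\alpha\}).$$
Call $A\subset S$ *free* if $\mu_\alpha(A)<\varepsilon$ for all $\alpha\in A$. If $A$ is free and $\alpha\in A$, then $|\varphi_\alpha(1_A-e_\alpha)|<\varepsilon$.

Let $J$ consist of those $B\subset\omega_2$ for which $B\cap S$ is covered by a nonstationary set together with a diagonal union of free sets. It suffices to prove that $S\in J$.

We first check that $J$ is a normal ideal. Suppose that
$$B_\zeta\cap S\subset N_\zeta\cup\nabla_\xi A_{\zeta,\xi}\qquad(\zeta<\omega_2),$$
with $N_\zeta$ nonstationary and $A_{\zeta,\xi}$ free. Fix a bijection $\pi:\omega_2\times\omega_2\to\omega_2$ and put $A'_{\pi(\zeta,\xi)}=A_{\zeta,\xi}$. The ordinals $\alpha$ with $\pi(\alpha\times\alpha)\subset\alpha$ contain a club. Any such $\alpha$ in $S\cap\nabla_\zeta B_\zeta$ lies either in the nonstationary set $\nabla_\zeta N_\zeta$ or in $\nabla_\rho A'_\rho$. Thus $J$ is closed under diagonal unions. Since $J$ is also closed under subsets and under adding nonstationary sets, it is closed under finite unions. Clearly $J$ contains $\omega_2\setminus S$ and every free set.

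Suppose that $S\notin J$. By a theorem of Shelah (Lemma 2.4 below), there are sets $B_\eta\subset S$ $(\eta<\omega_3)$, none in $J$, any two of which have bounded intersection. The formula
$$\nu_\alpha(A)=\inf_{\beta<\omega_2}\mu_\alpha(A\setminus\beta)$$
defines a finite, positive, finitely additive measure which vanishes on bounded sets. Hence for each $\alpha$ there are only countably many $\eta$ with $\nu_\alpha(B_\eta)>0$. As $|S|=\aleph_2$, one of the sets $B_\eta$, call it $B$, satisfies $\nu_\alpha(B)=0$ for all $\alpha\in S$.

For $\alpha\in S$ choose $h(\alpha)<\omega_2$ with $\mu_\alpha(B\setminus h(\alpha))<\varepsilon/2$. Put
$$B'=\{\beta\in B:\ h(\alpha)<\beta\text{ for all }\alpha\in S\cap\beta\}.$$
The set $B\setminus B'$ is nonstationary, so $B'\notin J$. Also
$$\mu_\alpha(\{\beta\in B':\beta>\alpha\})<\varepsilon/2\qquad(\alpha\in B').\tag{1}$$

Finally we colour $B'$ by recursion, in the manner of Fodor's theorem on set mappings [F]. Let $\alpha\in B'$, and suppose that $c(\beta)\in\mathbb N$ has been defined for $\beta\in B'\cap\alpha$. The sets $\{\beta\in B'\cap\alpha: c(\beta)=n\}$, $n\in\mathbb N$, are disjoint, so one of them has $\mu_\alpha$-measure less than $\varepsilon/2$. Let $c(\alpha)$ be the least such $n$.

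By (1), each set $c^{-1}(n)$ is free. Therefore $B'\in J$, a contradiction. ∎

The next theorem is our main tool. It says that the values which differentiable functions take at different unit vectors can be nearly reproduced at a single point. No uniformity of any kind is assumed of the functions.

**Theorem 2.2.** *Let $f_\alpha$ $(\alpha<\omega_2)$ be G-smooth real functions on $\ell_\infty(\omega_2)$, and let $\varepsilon>0$. There is $w\in\ell_\infty(\omega_2)$ with $0\le w\le1$ such that*
$$|f_\alpha(w)-f_\alpha(e_\alpha)|<\varepsilon$$
*for a stationary set of $\alpha$, and in particular for $\aleph_2$ many $\alpha$.*

Moving in small steps along directions which the derivative nearly annihilates is a familiar device in the study of bump functions (compare [LW]). Here we do it for all $\alpha$ simultaneously, taking the directions from a common list.

*Proof.* By recursion on $i<\omega_1$ we choose sets $A(i,\xi)\subset\omega_2$ $(\xi<\omega_2)$ and a club $C_i$. For each $\alpha\in S$ we also choose an ordinal $\xi^i_\alpha<\alpha$ and a number $\delta^i_\alpha\ge0$. The choices made before stage $i$ determine
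$$t^i_\alpha=\sum_{j<i}\delta^j_\alpha,\qquad p^i_\alpha=(1-t^i_\alpha)e_\alpha+\sum_{j<i}\delta^j_\alpha\,1_{A(j,\xi^j_\alpha)},$$
and we require that
$$t^i_\alpha\le1,\qquad |f_\alpha(p^i_\alpha)-f_\alpha(e_\alpha)|\le\frac\varepsilon2\,t^i_\alpha.\tag{2}$$

For $i=0$ this is trivial. If $i$ is a limit ordinal, then $t^j_\alpha\to t^i_\alpha$ and $p^j_\alpha\to p^i_\alpha$ in norm as $j\to i$. So (2) holds at $i$ by the continuity of $f_\alpha$.

Suppose that (2) holds at $i$. Apply Proposition 2.1, with $\varepsilon/2$ in place of $\varepsilon$, to the functionals $\varphi_\alpha=f_\alpha'(p^i_\alpha)$. This gives the sets $A(i,\xi)$ and the club $C_i$.

If $\alpha\notin C_i$ or $t^i_\alpha=1$, put $\delta^i_\alpha=0$ and $\xi^i_\alpha=0$. Otherwise choose $\xi^i_\alpha<\alpha$ so that the vector $v=1_{A(i,\xi^i_\alpha)}-e_\alpha$ satisfies $|f'_\alpha(p^i_\alpha)v|<\varepsilon/2$. By the definition of the directional derivative there is $\delta^i_\alpha\in(0,1-t^i_\alpha]$ with
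$$|f_\alpha(p^i_\alpha+\delta^i_\alpha v)-f_\alpha(p^i_\alpha)|\le\frac\varepsilon2\,\delta^i_\alpha .$$
Since $p^{i+1}_\alpha=p^i_\alpha+\delta^i_\alpha v$, condition (2) holds at $i+1$. This completes the recursion.

The set $T=S\cap\bigcap_{i<\omega_1}C_i$ is stationary. Fix $\alpha\in T$. If $t^i_\alpha<1$ for all $i<\omega_1$, then $(t^i_\alpha)_{i<\omega_1}$ is a strictly increasing $\omega_1$-sequence of reals, which is impossible. So $t^i_\alpha=1$ for some $i$.

For this $i$, the point $p^i_\alpha$ is a countable convex combination of vectors $1_{A(j,\xi)}$ with $\xi<\alpha$. By (2) and the continuity of $f_\alpha$, some finite rational convex combination $w_\alpha$ of these vectors satisfies
$$|f_\alpha(w_\alpha)-f_\alpha(e_\alpha)|<\varepsilon.$$
By Lemma 1.1, $w_\alpha$ equals a fixed $w$ on a stationary set. ∎

**Example.** Nothing of the kind holds for a countable index set. Let $\theta$ be a $C^\infty$ function on $\mathbb R$, supported in $[-\frac14,\frac14]$, with $\theta(0)=1$. On $\ell_\infty$ put
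$$f_n(x)=\theta(x_n-1)\prod_{m<n}\theta(x_m).$$
Then $f_n(e_n)=1$, but the $f_n$ have disjoint supports. Nor can $\ell_\infty(\omega_2)$ be replaced by $c_0(\omega_2)$, as the coordinate functionals show.

For Fréchet differentiable maps, Theorem 2.2 can be iterated on smaller and smaller scales. This gives a linear conclusion.

**Proposition 2.3.** *For a Banach space $Y$ the following are equivalent.*

(i) *$Y$ contains no isomorphic copy of $\ell_\infty(\omega_2)$.*

(ii) *For every Fréchet differentiable $f:\ell_\infty(\omega_2)\to Y$, there are at most $\aleph_1$ many $\alpha$ with $f(e_\alpha)\ne f(0)$.*

*Proof.* (ii)⇒(i). An isomorphic embedding violates (ii).

(i)⇒(ii). Suppose that $f$ violates (ii). Then there is $c>0$ such that $\|f(e_\alpha)-f(0)\|>c$ for all $\alpha$ in a set $A_0$ of size $\aleph_2$. Put $s_n=2^{-n}$ and $w_0=0$. We construct points $w_n$ and sets $A_n$ of size $\aleph_2$ such that $\|w_{n+1}-w_n\|\le s_{n+1}$ and
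$$\|f(w_n+s_ne_\alpha)-f(w_n)\|>cs_n\qquad(\alpha\in A_n).\tag{3}$$

Given $w_n$ and $A_n$, write $s=s_{n+1}$. If $\|f(w_n+se_\alpha)-f(w_n)\|>cs$ for $\aleph_2$ many $\alpha\in A_n$, let these form $A_{n+1}$ and put $w_{n+1}=w_n$.

Otherwise, by (3) and the triangle inequality, there are $\varepsilon>0$ and a set $A\subset A_n$ of size $\aleph_2$ such that
$$\|f(w_n+2se_\alpha)-f(w_n+se_\alpha)\|>cs+\varepsilon\qquad(\alpha\in A).$$
Let $\psi_\alpha\in Y^*$ be a norm one functional norming this difference. For $x\in\ell_\infty(A)\subset\ell_\infty(\omega_2)$ put
$$g_\alpha(x)=\psi_\alpha\bigl(f(w_n+sx+se_\alpha)-f(w_n+sx)\bigr).$$
Then $g_\alpha(e_\alpha)>cs+\varepsilon$. Identifying $A$ with $\omega_2$, we obtain from Theorem 2.2 a point $x$ with $\|x\|\le1$ and $g_\alpha(x)>cs$ for $\aleph_2$ many $\alpha$. Let these form $A_{n+1}$, and put $w_{n+1}=w_n+sx$.

The points $w_n$ converge to some $w$, and $\|w-w_n\|\le s_n$. Let $T=f'(w)$. Choose $n$ so large that
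$$\|f(w+h)-f(w)-Th\|\le\frac c6\|h\|\qquad\text{whenever }\|h\|\le2s_n .$$
Using this with $h=w_n-w$ and with $h=w_n+s_ne_\alpha-w$, we get
$$\|f(w_n+s_ne_\alpha)-f(w_n)-s_nTe_\alpha\|\le cs_n/2 .$$
By (3), $\|Te_\alpha\|>c/2$ for all $\alpha\in A_n$. Rosenthal's theorem now shows that $Y$ contains $\ell_\infty(\omega_2)$. ∎

We still owe the set-theoretic fact used in Proposition 2.1. It is a case of Shelah's theorem on saturated ideals [S, Chapter XIII]. For the reader's convenience we give his argument in a form which avoids forcing.

**Lemma 2.4.** *Let $J$ be a proper normal ideal on $\omega_2$ with $\omega_2\setminus S\in J$. Then there are $\aleph_3$ subsets of $S$, none in $J$, any two of which have bounded intersection.*

*Proof.* Call a family of sets outside $J$ an *antichain* if the intersection of any two distinct members is in $J$.

It is enough to find an antichain $(E_\eta)_{\eta<\omega_3}$. Indeed, for $0<\eta<\omega_3$ take a surjection $\pi_\eta:\omega_2\to\eta$ and put
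$$E_\eta'=(E_\eta\cap S)\setminus\nabla_\xi\,(E_\eta\cap E_{\pi_\eta(\xi)}).$$
Then $E'_\eta\notin J$, and $E'_\eta\cap E_{\pi_\eta(\xi)}\subset\xi+1$ for every $\xi$.

So assume that all antichains have size at most $\aleph_2$. This has the following consequence.

$(*)$ *Every nonempty family $\mathcal F$ of subsets of $\omega_2$ has members $F_\xi$ $(\xi<\omega_2)$ such that $F\setminus\nabla_\xi F_\xi\in J$ for all $F\in\mathcal F$.*

To see this, take a maximal antichain among the subsets of members of $\mathcal F$. Choose the $F_\xi$ so that each set in the antichain lies in some $F_\xi$. For $F\in\mathcal F$, the set $F\setminus\nabla_\xi F_\xi$ meets every $F_\xi$ in a bounded set. By maximality it belongs to $J$.

Now fix unbounded sets $Z_\eta\subset\omega_2$ $(\eta<\omega_3)$ with pairwise bounded intersections [K, Chapter II, §1]. Write each $\alpha\in S$ as an increasing union of countable sets $K_{\alpha,i}$ $(i<\omega_1)$.

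If $Z_\eta\cap\alpha$ is cofinal in $\alpha\in S$, then so is $Z_\eta\cap K_{\alpha,i}$ for some $i$, because $\operatorname{cf}\alpha=\omega$. The limit points of $Z_\eta$ form a club, and $J$ is closed under unions of $\aleph_1$ sets. Hence for each $\eta$ there is $i$ such that
$$B_\eta=\{\alpha\in S:\ Z_\eta\cap K_{\alpha,i}\text{ is cofinal in }\alpha\}\notin J .$$
After discarding some indices and renumbering, we may suppose that the same $i$ works for all $\eta<\omega_3$.

Apply $(*)$ to the family $\{B_\zeta:\zeta\ge\eta\}$. We obtain ordinals $\sigma(\eta,\xi)\ge\eta$ such that the set
$$D_\eta=\nabla_\xi B_{\sigma(\eta,\xi)}$$
satisfies $B_\zeta\setminus D_\eta\in J$ for all $\zeta\ge\eta$. Thus $D_\eta\notin J$, and by normality $D_{\eta'}\setminus D_\eta\in J$ when $\eta\le\eta'$.

There is $\eta^*$ such that $D_{\eta^*}\setminus D_\eta\in J$ for all $\eta\ge\eta^*$. Otherwise, successive differences along a subsequence would form an antichain of size $\aleph_3$.

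Choose $\eta_j\ge\eta^*$ $(j<\omega_1)$ so that $\eta_j>\sigma(\eta_k,\xi)$ whenever $k<j$ and $\xi<\omega_2$. Then $D=\bigcap_{j<\omega_1}D_{\eta_j}$ is not in $J$, so it is stationary.

The set $I$ of all ordinals $\sigma(\eta_j,\xi)$ can be enumerated in order type at most $\omega_2$. For $\zeta\in I$, let $g(\zeta)<\omega_2$ be a strict bound for the intersections of $Z_\zeta$ with the sets which precede it in this enumeration. The sets $Z_\zeta\setminus g(\zeta)$, $\zeta\in I$, are then pairwise disjoint.

The ordinals $\alpha$ such that $g(\sigma(\eta_j,\xi))<\alpha$ for all $j<\omega_1$ and $\xi<\alpha$ contain a club. Take such an $\alpha$ in $D$. For each $j$ there is $\xi_j<\alpha$ with $\alpha\in B_{\zeta_j}$, where $\zeta_j=\sigma(\eta_j,\xi_j)$. The $\zeta_j$ are distinct, and $g(\zeta_j)<\alpha$. So the countable set $K_{\alpha,i}$ meets each of the $\aleph_1$ disjoint sets $Z_{\zeta_j}\setminus g(\zeta_j)$. This is absurd. ∎

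## 3. Large Spaces Need Not Have Large Smooth Images

We now show that differentiable maps on $X_\Gamma$ have small range for a wide class of targets, however large $\Gamma$ is. We use two known facts. The first is the $\Delta$-system lemma [K, Theorem II.1.6], which applies because $\lambda^{\aleph_2}=\lambda$.

**Proposition 3.1.** *Let $E_j$ $(j<\lambda^+)$ be sets of size at most $\aleph_2$. There are a set $R$ and a set $I\subset\lambda^+$ of size $\lambda^+$ such that $E_j\cap E_k=R$ for all distinct $j,k\in I$.*

The second is due to Rosenthal [R 1]. It is needed only to show that our bound is exact.

**Proposition 3.2.** *The Hilbert space $\ell_2(\lambda)$ is isomorphic to a quotient of $\ell_\infty(\omega_2)$.*

Indeed, an independent family of $\lambda$ subsets of $\omega_2$ gives a copy of $\ell_1(\lambda)$ in $\ell_\infty(\omega_2)$. A quotient map $\ell_1(\lambda)\to\ell_2(\lambda)$ is 2-summing by Grothendieck's theorem, and hence extends to $\ell_\infty(\omega_2)$.

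We can now state the main result.

**Theorem 3.3.** *Let $Y$ be a Banach space and let $f:X_\Gamma\to Y$. Suppose that either*

(a) *$f$ is G-smooth and there is a bounded linear injection of $Y$ into some $c_0(\Lambda)$, or*

(b) *$f$ is Fréchet differentiable and $Y$ contains no isomorphic copy of $\ell_\infty(\omega_2)$.*

*Then the range of $f$ has cardinality at most $\lambda=2^{\aleph_2}$.*

Hypothesis (a) covers the targets $c_0(\Lambda)$ and $\ell_p(\Lambda)$ for $1\le p<\infty$. By the Amir–Lindenstrauss theorem it also covers every weakly compactly generated space, and so every reflexive space. Some restriction on $Y$ is necessary, as the identity map shows.

*Proof.* If $(y_\alpha)_{\alpha<\omega_2}$ is a bounded, disjointly supported family in $X_\Gamma$, then the pointwise sum
$$Ua=\sum_{\alpha<\omega_2}a_\alpha y_\alpha\tag{4}$$
defines a bounded operator $U:\ell_\infty(\omega_2)\to X_\Gamma$ with $Ue_\alpha=y_\alpha$. Note also that a subset of $\Gamma$ of size at most $\lambda$ supports at most $\lambda^{\aleph_2}=\lambda$ elements of $X_\Gamma$.

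(a) Composing with the injection, we may assume that $Y=c_0(\Lambda)$. The coordinates $f_j$ $(j\in\Lambda)$ of $f$ are G-smooth real functions. It suffices to show that at most $\lambda$ of them are not identically zero. For then the range lies in $c_0(\Lambda_0)$ with $|\Lambda_0|\le\lambda$, and this space has at most $\lambda^{\aleph_0}=\lambda$ elements.

Suppose instead that for $\lambda^+$ many $j$ there is $x_j\in X_\Gamma$ with $f_j(x_j)\ne0$. Since $\lambda^+$ is regular, we may pass to a subfamily of the same size and arrange, in turn, the following.

1. There are $\varepsilon>0$ and $M$ with $|f_j(x_j)|>2\varepsilon$ and $\|x_j\|\le M$ for all $j$.
2. The supports of $x_j$ and $x_k$, for $j\ne k$, meet in a fixed set $R$. This is Proposition 3.1.
3. The vector $x_j1_R$ equals a fixed $x$. This is possible because $R$ supports at most $\lambda$ vectors.

The vectors $x_j-x$ are then bounded and disjointly supported. Pick distinct indices $j(\alpha)$, $\alpha<\omega_2$, from the subfamily. Put $y_\alpha=x_{j(\alpha)}-x$, and let $U$ be given by (4).

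The functions
$$g_\alpha(a)=f_{j(\alpha)}(x+Ua)$$
are G-smooth on $\ell_\infty(\omega_2)$, and $|g_\alpha(e_\alpha)|>2\varepsilon$. By Theorem 2.2 there is $w$ with $|g_\alpha(w)|>\varepsilon$ for $\aleph_2$ many $\alpha$. So $f(x+Uw)$ has infinitely many coordinates of modulus greater than $\varepsilon$. This contradicts $f(x+Uw)\in c_0(\Lambda)$.

(b) Fix $x\in X_\Gamma$. Take a maximal disjointly supported family of vectors $y\in X_\Gamma$ with $f(x+y)\ne f(x)$. If it had at least $\aleph_2$ members, then $\aleph_2$ of them would form a bounded family $(y_\alpha)$. The map $a\mapsto f(x+Ua)$ would then contradict Proposition 2.3.

So the union $N(x)$ of the supports of this family has size at most $\aleph_2$. By maximality,
$$f(x+y)=f(x)\quad\text{whenever }y\in X_\Gamma\text{ vanishes on }N(x).\tag{5}$$

Define an increasing sequence of sets $\Delta_\nu\subset\Gamma$ $(\nu<\omega_3)$ as follows. Put $\Delta_0=\emptyset$, take unions at limit ordinals, and let
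$$\Delta_{\nu+1}=\Delta_\nu\cup\bigcup\{N(x):\ x\in X_\Gamma,\ \operatorname{supp}x\subset\Delta_\nu\}.$$
By induction each $\Delta_\nu$ has size at most $\lambda$. Since $\aleph_3\le\lambda$, so does their union $\Delta$.

For $z\in X_\Gamma$, the support of $x=z1_\Delta$ has size at most $\aleph_2$, and therefore lies in some $\Delta_\nu$. Hence $N(x)\subset\Delta$, and (5) gives $f(z)=f(z1_\Delta)$. Thus $f$ depends only on the coordinates in $\Delta$, and it takes at most $\lambda$ values. ∎

The bound in Theorem 3.3 is attained, and by maps of the simplest nonlinear kind.

**Theorem 3.4.** *Let $|\Gamma|\ge\aleph_2$, and let $Y$ be a Banach space containing no isomorphic copy of $\ell_\infty(\omega_2)$. The following are equivalent.*

(i) *$\operatorname{dens}Y\le2^{\aleph_2}$.*

(ii) *There is a continuous 2-homogeneous polynomial from $X_\Gamma$ onto $Y$.*

(iii) *There is a $C^1$ map from $X_\Gamma$ onto $Y$.*

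(iv) *There is a Fréchet differentiable map from $X_\Gamma$ into $Y$ with dense range.*

*Proof.* The implications (ii)⇒(iii)⇒(iv) are trivial, and (iv)⇒(i) is Theorem 3.3(b).

If (i) holds, there is a linear surjection $Q:\ell_1(\lambda)\to Y$. The coordinatewise product $P(a,b)=ab$ is a continuous 2-homogeneous polynomial from $\ell_2(\lambda)\oplus\ell_2(\lambda)$ onto $\ell_1(\lambda)$. Restriction to $\aleph_2$ coordinates maps $X_\Gamma$ onto $\ell_\infty(\omega_2)$, so Proposition 3.2 gives a bounded linear surjection $V:X_\Gamma\to\ell_2(\lambda)\oplus\ell_2(\lambda)$. The polynomial $Q\circ P\circ V$ is as required in (ii). ∎

The unit vectors show that $\operatorname{dens}X_\Gamma\ge|\Gamma|$. If $\Gamma=\lambda^+$, then every element of $X_\Gamma$ is supported in a proper initial segment of $\Gamma$, and each such segment supports at most $\lambda$ elements. So in this case $\operatorname{dens}X_\Gamma=\lambda^+$. Theorem 3.3(a) therefore answers the problem stated in the introduction.

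**Corollary 3.5.** *There is a Banach space of density $(2^{\aleph_2})^+$ which admits no $C^1$ map, and no continuous Gâteaux differentiable map, onto the Hilbert space $H$ of the same density. There are Banach spaces of arbitrarily large density which admit no such map onto this $H$.*

By Toruńczyk's theorem [T], the first of these spaces is homeomorphic to $H$. No homeomorphism of it onto $H$ can be Gâteaux differentiable everywhere.
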